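# A short proof of the sharp coarea inequality on metric surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the Esmayli–Ikonen–Rajala coarea inequality for monotone functions on metric surfaces. The proof does not use uniformization. It gives the sharp constant $4/\pi$ for every locally integrable upper gradient, whereas the earlier proofs of this constant required square integrability.

## 1. Introduction

A *metric surface* is a metric space $(X,d)$ that is a (second countable) topological $2$-manifold without boundary and whose compact subsets have finite $\mathcal H^2$-measure. The measures $\mathcal H^1$ and $\mathcal H^2$ are built from the sums $\sum\operatorname{diam}A_i$ and $\frac\pi4\sum(\operatorname{diam}A_i)^2$.

A Borel function $\rho\colon X\to[0,\infty]$ is an *upper gradient* of $u\colon X\to\mathbb R$ if $|u(x)-u(y)|\le\int_\gamma\rho\,ds$ for every rectifiable path $\gamma$ with endpoints $x,y$. The function $u$ is *weakly monotone* if
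$$-\infty<\inf_{\partial W}u\le u\le\sup_{\partial W}u<\infty\quad\text{on }W$$
for every open $W\Subset X$. It is *monotone* if it is also continuous.

**Theorem 1.** *Let $u$ be a monotone function on a metric surface $X$, with a locally integrable upper gradient $\rho$. Then, for every Borel function $g\colon X\to[0,\infty]$,*
$$\int_{\mathbb R}^*\int_{u^{-1}(t)}g\,d\mathcal H^1\,dt\le\frac4\pi\int_Xg\rho\,d\mathcal H^2.\tag{1}$$

The constant is sharp: equality holds for $u(x)=x_1$ and $\rho=1$ in $(\mathbb R^2,\|\cdot\|_\infty)$.

### Previous results

Esmayli, Ikonen and Rajala [EIR, Theorem 1.3] proved (1) for $\rho\in L^p$, with constant $200\cdot4/\pi$ if $p\ge1$ and with constant $4/\pi$ if $p\ge2$. They expected the sharp constant to hold for $1\le p<2$ as well. Their first bound uses a covering argument that goes back to Rajala and Romney [RR]. Their second bound uses the first, together with the uniformization theorem of Ntalampekos and Romney [NR], a structure theorem for level sets [N], and the Euclidean coarea formula for Sobolev functions [MSZ].

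Meier and Ntalampekos [MN, Theorem 1.6] extended the case $p\ge2$ to all continuous functions, with each level set replaced by the union of its non-degenerate components. Their proof also rests on [NR] and [MSZ].

### What is new

Since $L^p\subset L^1_{\rm loc}$, Theorem 1 contains both parts of [EIR, Theorem 1.3]. It also gives the expected sharp constant for $1\le p<2$, which to my knowledge was open. One argument covers all $p$. It uses no uniformization, no Euclidean coarea formula, no modulus, and no structure theory for the level sets of $u$.

The idea of applying the maximum principle to Jordan curves in metric spheres, and then integrating over the radius, comes from Rajala [R]. It is also used in [RR] and in [EIR], where the two arcs of the curve give a factor $2$. Those papers bound the size of $u(B(x,r))$ by an integral over a larger ball, which loses a constant.

We instead integrate $\rho$ only over the thin slab $\{t<u<t+1/n\}$, and let $n\to\infty$ with the ball fixed. Then almost every radius in $(0,r)$ contributes, and nothing is lost.

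Apart from textbook topology and measure theory, we use one classical fact about curves.

**Ważewski's theorem** ([EH, Theorem 2], [AO, Theorem 4.4]). *A nonempty compact connected metric space of finite $\mathcal H^1$-measure is the image of a rectifiable path.*

Section 2 recalls three standard lemmas, with proofs, and Section 3 proves Theorem 1. Section 4, which is not needed for Theorem 1, treats weakly monotone functions and extends the inequality of [MN] to all $p\ge1$.

## 2. Three standard lemmas

We write $B(x,r)$, $\overline B(x,r)$ and $S(x,r)$ for the sets where $d(x,\cdot)<r$, $\le r$ and $=r$.

The upper integral $\int^*f$ of $f\ge0$ is the least integral of a measurable majorant of $f$. It is therefore countably subadditive and satisfies Fatou's lemma. Every Borel function $g\ge0$ is a countable sum $\sum c_k\chi_{A_k}$ with $c_k>0$ and $A_k$ Borel. So it suffices to prove inequalities such as (1) for characteristic functions.

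The first lemma is a case of Eilenberg's inequality [F, 2.10.25].

**Lemma 2.** *For $x\in X$ and Borel $h\colon X\to[0,\infty]$,*
$$\int^*_{(0,\infty)}\int_{S(x,s)}h\,d\mathcal H^1\,ds\le\frac4\pi\int_Xh\,d\mathcal H^2.$$

*Proof.* Let $h=\chi_A$, and cover $A$ by sets $A_i$ of diameter at most $\delta$. The set $A_i$ meets $S(x,s)$ only for $s$ in an interval $I_i$ of length $\operatorname{diam}A_i$. Hence
$$\mathcal H^1_\delta(A\cap S(x,s))\le\sum_i(\operatorname{diam}A_i)\chi_{I_i}(s).$$
The integral of the right side is at most $\sum_i(\operatorname{diam}A_i)^2$. Take the infimum over covers and let $\delta\to0$, using Fatou's lemma. ∎

The second lemma is classical plane topology.

**Lemma 3.** *Let $U\subset X$ be an open set homeomorphic to $\mathbb C$, and let $B\Subset U$ be an open neighbourhood of $x$ with $\mathcal H^1(\partial B)<\infty$. Then there are a rectifiable Jordan curve $J\subset\partial B$ and an open set $W\Subset U$ with $x\in W$ and $\partial W\subset J$.*

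*Proof.* Identify $U$ with $\mathbb C$ and $x$ with $0$, still measuring length with $d$. A *logarithm* on a set is a continuous function $\varphi$ with $e^{\varphi(z)}=z$ there.

There is no logarithm on $\partial B$. Otherwise, extend it continuously to $\varphi\colon\overline B\to\mathbb C$. The map equal to $e^\varphi$ on $\overline B$ and to $z$ elsewhere would contract a large circle about $0$ within $\mathbb C\setminus\{0\}$.

It follows that some component $C$ of $\partial B$ has no logarithm. Indeed, a logarithm on a component extends to a neighbourhood: take any continuous extension $\varphi$ and add the principal value of $\log(ze^{-\varphi(z)})$. Since $\partial B$ is compact, that neighbourhood contains a relatively clopen subset of $\partial B$ containing the component. If every component had a logarithm, finitely many such sets would cover $\partial B$. Making them disjoint would give a logarithm on $\partial B$.

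By Ważewski's theorem, $C=f([0,1])$ for a rectifiable path $f$. Write $f=e^\psi$ with $\psi$ continuous. Since $C$ has no logarithm, $\psi$ does not factor through the quotient map $f$. So there are $a<b$ with $f(a)=f(b)$ and $\psi(a)\ne\psi(b)$. Thus $C$ contains a rectifiable loop with nonzero winding number about $0$.

By the Arzelà–Ascoli theorem there is a shortest such loop in $C$. Parametrized by arc length, it is simple, because a double point would split it into two shorter loops, one with nonzero winding number. Let $J$ be its image, and let $W$ be the component of $\mathbb C\setminus J$ containing $0$. This component is bounded because the winding number is nonzero. ∎

The third lemma is the usual density estimate (compare [F, 2.10.19]), stated for a sequence of measures.

**Lemma 4.** *Let $E\subset V\subset X$ with $V$ open, and let $\mu_n$ be Borel measures on $X$. Suppose that, for each $x\in E$ and all sufficiently small $r>0$,*
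$$\liminf_{n\to\infty}\mu_n(B(x,r))\ge2r.\tag{2}$$
*Then $\mathcal H^1(E)\le M:=\liminf_{n\to\infty}\mu_n(V)$.*

*Proof.* Assume $M<\infty$ and fix $\delta>0$. Consider the balls $\overline B(x,r)\subset V$ with $x\in E$ and $r<\delta$ for which (2) holds. Choose such balls $B_i=\overline B(x_i,r_i)$ successively for as long as possible, each disjoint from the earlier ones and with radius more than half the supremum of the radii still available. By (2) and disjointness, $\sum_i2r_i\le M$.

If $y\in E\setminus\bigcup_{i\le k}B_i$, then some ball $\overline B(y,r)$ is still available after step $k$. It cannot stay available forever, since $\sum r_i<\infty$. So it meets a first ball $B_i$, with $i>k$. Then $r<2r_i$, and so $y\in\overline B(x_i,3r_i)$. Therefore
$$\mathcal H^1_{6\delta}(E)\le\sum_{i\le k}2r_i+\sum_{i>k}6r_i\le M+6\sum_{i>k}r_i.$$
Let $k\to\infty$ and then $\delta\to0$. ∎

## 3. Proof of Theorem 1

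For $t\in\mathbb R$ and $n\ge1$, define a slab and a Borel measure by
$$A_{n,t}=\{t<u<t+1/n\},\qquad\mu_{n,t}(F)=\frac{4n}{\pi}\int_{F\cap A_{n,t}}\rho\,d\mathcal H^2.$$
Let $N$ be the countable set of values $\sup_Pu$, where $P$ runs through a countable base of $X$. If $u(x)=t\notin N$, then every neighbourhood of $x$ contains a point where $u>t$.

**Step 1: if $u(x)=t\notin N$, the measures $\mu_{n,t}$ satisfy (2) for all small $r$.**

Choose an open set $U\ni x$ homeomorphic to $\mathbb C$, and let $r$ be so small that $B(x,r)\Subset U$. By Lemma 2, $\mathcal H^1(S(x,s))<\infty$ for almost every $s\in(0,r)$. Fix such an $s$, and take $J\subset S(x,s)$ and $W\ni x$ from Lemma 3 with $B=B(x,s)$. Monotonicity on $W$ gives
$$\min_Ju\le t<\max_Ju.\tag{3}$$

A minimum point and a maximum point of $u|_J$ divide $J$ into two arcs. As soon as $t+1/n\le\max_Ju$, each of them contains an open subarc that lies in $A_{n,t}$ and has values $t$ and $t+1/n$ at its endpoints. The upper gradient inequality on these two disjoint subarcs gives
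$$n\int_{S(x,s)\cap A_{n,t}}\rho\,d\mathcal H^1\ge2\qquad\text{for all large }n.$$
By Fatou's lemma, and Lemma 2 with $h=n\rho\chi_{A_{n,t}\cap B(x,r)}$,
$$2r\le\liminf_{n\to\infty}\int^*_{(0,r)}n\int_{S(x,s)\cap A_{n,t}}\rho\,d\mathcal H^1\,ds\le\liminf_{n\to\infty}\mu_{n,t}(B(x,r)).$$

**Step 2: integration in $t$.**

Let $V\subset X$ be open. By Step 1 and Lemma 4,
$$\mathcal H^1(V\cap u^{-1}(t))\le\liminf_{n\to\infty}\mu_{n,t}(V)\qquad\text{for every }t\notin N.$$
A given point of $X$ belongs to $A_{n,t}$ exactly for $t$ in an interval of length $1/n$. So Fatou's lemma and Tonelli's theorem give
$$\int_{\mathbb R}^*\mathcal H^1(V\cap u^{-1}(t))\,dt\le\liminf_{n\to\infty}\int_{\mathbb R}\mu_{n,t}(V)\,dt=\frac4\pi\int_V\rho\,d\mathcal H^2.$$

The Borel measure $\rho\,d\mathcal H^2$ is finite on compact sets, and $X$ is locally compact and second countable, so this measure is outer regular. The inequality between the first and last terms therefore extends from open sets to Borel sets. This is (1) for characteristic functions, and hence for all $g$. ∎

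## 4. Two extensions

The same proof gives the following theorem. Part (a) is proved in [EIR] with the constants quoted in the introduction. Part (b) is proved in [MN] for $p\ge2$.

Recall that $\rho$ is a *$p$-weak upper gradient* of $u$ if there is a nonnegative Borel function $h\in L^p(X)$ such that the upper gradient inequality holds on every rectifiable path $\gamma$ with $\int_\gamma h\,ds<\infty$. This is the standard equivalent form of the definition by $p$-modulus.

**Theorem 5.** *Let $X$ be a metric surface and $1\le p\le\infty$. Let $u\colon X\to\mathbb R$ have a $p$-weak upper gradient $\rho\in L^p_{\rm loc}(X)$. Then (1) holds with $u^{-1}(t)$ replaced by $L_t$ in each of the following cases:*

*(a) $u$ is weakly monotone and $L_t=\overline{u^{-1}(t)}$;*

*(b) $u$ is continuous and $L_t$ is the union of the components of $u^{-1}(t)$ that contain more than one point.*

Here the inner integral is taken with respect to the Borel measure $F\mapsto\mathcal H^1(F\cap L_t)$, which is defined for any set $L_t$.

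*Proof.* Each $\rho+\varepsilon h$ is a locally integrable upper gradient. The result for these implies the result for $\rho$: let $\varepsilon\to0$ for bounded $g$ with compact support, and then take increasing limits in $g$. So assume that $\rho$ is a locally integrable upper gradient. It suffices to carry out Step 1 for $x\in L_t$ and $t$ outside a countable set, and to check that the slabs are measurable.

(a) Let $x\in X$ be arbitrary, and let $\omega(x)=\lim_{r\to0}\operatorname{diam}u(B(x,r))$. Choose $r$, $s$, $J$ and $W$ as in Step 1. Require also that $\int_{S(x,s)}\rho\,d\mathcal H^1<\infty$, which holds for almost every $s<r$ by Lemma 2. Then $u|_J$ is continuous by the upper gradient inequality. Weak monotonicity on $W$ gives
$$2\omega(x)\le2\bigl(\max_Ju-\min_Ju\bigr)\le\int_{S(x,s)}\rho\,d\mathcal H^1.$$
Integrating in $s$ yields $2r\,\omega(x)\le\frac4\pi\int_{B(x,r)}\rho\,d\mathcal H^2$.

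For $\eta>0$, apply Lemma 4 to the constant sequence of measures $\frac4{\pi\eta}\rho\,d\mathcal H^2$. It shows that the closed set $\{\omega\ge\eta\}$ has locally finite $\mathcal H^1$-measure. Hence the discontinuity set $D=\{\omega>0\}$ is Borel and $\mathcal H^2(D)=0$. We may thus replace $A_{n,t}$ by the Borel set $A_{n,t}\cup D$ without affecting the computation in Step 2.

Now let $t\notin N$ and $x\in\overline{u^{-1}(t)}$. A basic neighbourhood $P\subset W$ of $x$ meets $u^{-1}(t)$, so $\inf_Pu\le t<\sup_Pu$. Thus (3) holds, and the rest of the proof is unchanged.

(b) For basic open sets $P,Q$, let $T(P,Q)$ be the set of $\tau\in\mathbb R$ such that some component of $u^{-1}(\tau)$ meets both $P$ and $Q$. Redefine $N$ as the countable set of values $\sup T(P,Q)$.

Let $t\notin N$, and let $x\ne y$ lie in the same component of $u^{-1}(t)$. In Step 1, choose $U$ with $y\notin U$. Given $J$ and $W$, choose basic sets with $x\in P\subset W$ and $y\in Q\subset X\setminus\overline W$. Every connected set that meets both $P$ and $Q$ meets $\partial W\subset J$. Hence
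$$t\in T(P,Q)\subset u(J).$$
Since $t\ne\sup T(P,Q)$, (3) holds, and the rest of the proof is unchanged. ∎

## References

[AO] G. Alberti and M. Ottolini, *On the structure of continua with finite length and Gołąb's semicontinuity theorem*, Nonlinear Anal. 153 (2017), 35–55.

[EH] S. Eilenberg and O. G. Harrold, Jr., *Continua of finite linear measure I*, Amer. J. Math. 65 (1943), 137–146.

[EIR] B. Esmayli, T. Ikonen and K. Rajala, *Coarea inequality for monotone functions on metric surfaces*, Trans. Amer. Math. Soc. 376 (2023), 7377–7406; arXiv:2208.06185.

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[MN] D. Meier and D. Ntalampekos, *Lipschitz-volume rigidity and Sobolev coarea inequality for metric surfaces*, J. Geom. Anal. 34 (2024); arXiv:2305.07621.

[MSZ] J. Malý, D. Swanson and W. P. Ziemer, *The co-area formula for Sobolev mappings*, Trans. Amer. Math. Soc. 355 (2003), 477–492.

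[N] D. Ntalampekos, *Monotone Sobolev functions in planar domains: level sets and smooth approximation*, Arch. Ration. Mech. Anal. 238 (2020); arXiv:1911.06619.

[NR] D. Ntalampekos and M. Romney, *Polyhedral approximation and uniformization for non-length surfaces*, arXiv:2206.01128.

[R] K. Rajala, *Uniformization of two-dimensional metric surfaces*, Invent. Math. 207 (2017), 1301–1375.

[RR] K. Rajala and M. Romney, *Reciprocal lower bound on modulus of curve families in metric surfaces*, Ann. Acad. Sci. Fenn. Math. 44 (2019), 681–692.
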